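# Smart Choices at Higher Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi and Plotkin's languages of smart choices are terminating typed λ-calculi in which choices are resolved so as to maximize the reward of the whole program. Their selection monad semantics are fully abstract at base types. We determine the types at which observational equivalence has an effective description, taking rewards to be real numbers and constants to be rational.

For the language of choices and rewards, equivalence at a type built from $\mathtt{Unit}$ and $\mathtt{Bool}$ is decidable if the type has order at most 1, and is $\Pi^0_1$-complete otherwise. In particular, it is undecidable at $(\mathtt{Unit}\to\mathtt{Unit})\to\mathtt{Unit}$. The same dichotomy holds for the language with probabilities when expected rewards are observed, and the hardness half holds for all the notions of observation that Abadi and Plotkin consider. Hence no type of order 2 or more admits a sound and complete effective proof system, or a fully abstract semantics with semidecidable equality. The decision procedures at order 1 come from exact characterizations of equivalence, by finite probes for the first language and by a convex simulation for the second.

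## 1 Introduction

A program with decision-making abstractions lists alternatives and the rewards that follow from them, and leaves the choosing to an optimizer. The idea comes from Markov decision processes and reinforcement learning, and systems such as SmartChoices [CCD+18] have brought it to general-purpose programming. Anyone who compiles or refactors such programs needs to know when one of them can replace another. The question is delicate, because a choice depends on everything that happens after it.

Abadi and Plotkin [AP23] gave the subject a semantic foundation. They defined two terminating call-by-value λ-calculi, one with binary choice and rewards and one that also has probabilistic choice. They showed that the selection monad [EO10] provides adequate compositional semantics for both. They proved full abstraction for programs of order 0 and values of order 1 and, for the first language, gave a proof system complete at base types. They left the remaining types open. Later work has added handlers with which programmers define their own choice operations [PX25].

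Higher types bring a new phenomenon: a function is chosen once and then used many times. Consider the program in Figure 1.

```
let step = (fun () -> reward(0))
        or (fun () -> reward(2))
        or (fun () -> reward(1))    // never selected
in client(step)
```

*Figure 1: A dead alternative*

The client may call `step` repeatedly and make choices of its own. Each of its strategies earns an amount that is affine in the reward per call, so its optimal reward is convex in that quantity. The third alternative therefore never beats both of the others. As ties go to the left, it can be deleted, whatever the client. Equivalence at higher types thus depends on which reward continuations programs can define.

In this paper we determine how far such reasoning can be made complete. Call a type *finitary* if it is built from $\mathtt{Unit}$ and $\mathtt{Bool}$. Our results on observational equivalence are as follows.

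| Language and observation | Finitary types of order $\le 1$ | Any type of order $\ge 2$ |
|---|---|---|
| Choices and rewards, observing values and rewards | decidable | $\Pi^0_1$-complete |
| Choices and rewards, observing rewards | decidable | $\Pi^0_1$-complete |
| With probabilities, observing expected rewards | decidable | $\Pi^0_1$-complete |
| With probabilities, also observing values | not settled here | $\Pi^0_1$-complete |

The hard instances use no recursion, no state, no divergence and no booleans. They ask only whether the last alternative of a choice is dead. An informal comparison of the two orders may help.

- To show that an alternative is dead, one exhibits a distribution over the other alternatives that does at least as well on average. At order 1, a client can only call the chosen function and inspect the results. The contributions of the calls add up, and the problem reduces to integer or linear programming.
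- At order 2, a client can nest calls of the chosen function. An outer call multiplies the contribution of an inner one by a factor that depends on the alternative, and so rescales the distribution. We arrange for these rescalings to run a register machine. The alternative is then dead exactly when the machine never reaches a failing test.

The closest precedent for our negative result is Loader's theorem that equivalence in finitary PCF is undecidable [Loa01]. That theorem concerns a deterministic language with divergence, and our proof does not use it. Undecidability is also known for weighted automata [Paz71, Kro94] and for refinement of probabilistic programs with state and iteration [MO05]. Our programs have neither loops nor state, so the client has to supply the iteration, and the main difficulty is to prevent it from cheating. We borrow the matrix encoding of Post's correspondence problem from the theory of probabilistic automata [Paz71, BC03]. We control clients with a logical relation of large arity, in the manner of Sieber [Sie92], lifted to computations by $\top\top$-lifting [Kat13]. Kammar, Katsumata and Saville [KKS22] use logical relations to construct fully abstract models for a broad class of effectful calculi. Our theorem shows that, for smart choices, no such construction can give an effective description of equality.

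Section 2 recalls the languages and proves a context lemma. Section 3 proves undecidability for both languages (Theorem 3.7). Section 4 characterizes and decides equivalence at order 1 for choices and rewards, including the effects of tie-breaking (Theorems 4.2 and 4.3). Section 5 adds probabilities (Theorem 5.4) and states the resulting dichotomy (Corollary 5.5).

In sum, the contributions are (1) the impossibility of an effective complete theory of smart choices at any type of order 2 or more, and (2) exact and effective theories at order 1, which show that this boundary is sharp.

## 2 The languages and their equivalences

### 2.1 Syntax

We use the languages of [AP23] with the additive reals as rewards. The types are

$$\sigma ::= \mathtt{Bool}\mid\mathtt{Rew}\mid\mathtt{Unit}\mid\sigma\times\sigma\mid\sigma\to\sigma .$$

Base types and $\mathtt{Unit}$ have order 0. The order of a product is the larger of the orders of its factors, and $\mathrm{o}(\sigma\to\sigma')=\max(\mathrm{o}(\sigma)+1,\mathrm{o}(\sigma'))$. A type is *finitary* if it does not mention $\mathtt{Rew}$. Terms of finitary type may use $\mathtt{Rew}$ internally, and so may contexts.

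The language $\mathcal L$ is the simply typed λ-calculus with pairs, conditionals, the constants $*$, $\mathtt{tt}$, $\mathtt{ff}$, rational constants of type $\mathtt{Rew}$, and the function symbols $+$, $\le$, $=$. It has two operations: the choice $M\ \mathtt{or}\ N$, and $N\cdot M$, which collects the reward $N$ and continues with $M$. The language $\mathcal L_{\rm pr}$ adds probabilistic choice $M+_pN$ and convex combination of rewards, for rational $p\in[0,1]$.

A *program* is a closed well-typed term. We write $M;N$ for sequencing, $\lambda\_.M$ for an abstraction that ignores its argument, and $\widehat M$ for $\lambda\_{:}\mathtt{Unit}.M$.

### 2.2 Operational semantics

Evaluation is call-by-value, from left to right. A program that is not a value is uniquely $\mathcal E[R]$, for an evaluation context $\mathcal E$ and a redex $R$. An ordinary redex has one successor, and an operation has one for each branch. The resulting tree of transitions is finite [AP23, §3.2]. Erasing its ordinary steps gives the *effect value* $\mathrm{Op}(M)$, a term of the form

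$$E::=V\mid E\ \mathtt{or}\ E\mid r\cdot E\mid E+_pE ,$$

where $V$ ranges over values. Directly from the definition:

$$\mathrm{Op}(\mathcal E[M])\text{ is }\mathrm{Op}(M)\text{ with each leaf }V\text{ replaced by }\mathrm{Op}(\mathcal E[V]).\tag{1}$$

A *strategy* resolves the occurrences of $\mathtt{or}$ in $\mathrm{Op}(M)$, and yields a finite distribution on pairs of a total reward and a value. We write $\mathrm{opt}(M)$ for the largest expected reward of a strategy. The selection operational semantics $\mathrm{Op_s}(M)$ is the distribution yielded by the leftmost optimal strategy.

Both can be computed locally [AP23, §§4.3, 5.3]. A value is returned with reward 0. The term $r\cdot E$ adds $r$ to the rewards of $E$, and $E+_pE'$ mixes the distributions of its branches. Finally,

$$\mathrm{Op_s}(E\ \mathtt{or}\ E')=\begin{cases}\mathrm{Op_s}(E)&\text{if }\mathrm{opt}(E)\ge\mathrm{opt}(E'),\\ \mathrm{Op_s}(E')&\text{otherwise.}\end{cases}\tag{2}$$

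In $\mathcal L$, this says that $\mathrm{Op_s}(M)$ is given by the leftmost leaf of $\mathrm{Op}(M)$ with maximal total reward.

### 2.3 Observational equivalence

In either language, for programs $M,N:\sigma$, we write $M\approx N$ if $\mathrm{Op_s}(C[M])=\mathrm{Op_s}(C[N])$ for all boolean contexts $C$ of that language. We write $M\approx_{\rm r}N$ if $\mathrm{opt}(C[M])=\mathrm{opt}(C[N])$ for all such $C$. Every equivalence considered in [AP23] lies between $\approx$ and $\approx_{\rm r}$ (see §§4.6 and 5.6 there). Each is $\Pi^0_1$, as contexts can be enumerated and observations computed.

We use two further results of [AP23]. First, any monad on sets with algebraic operations interpreting those of the language gives a semantics with $[\![M]\!]=[\![\mathrm{Op}(M)]\!]$ (§3.4). Second, programs that are equal in all these semantics are related by $\approx$, by adequacy of the selection semantics (§§4.6, 5.6).

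The following context lemma is of a familiar kind [MT91].

**Lemma 2.1.** *Let $\mathrm{Ob}$ be $\mathrm{Op_s}$ or $\mathrm{opt}$. For programs $M,N:\sigma$ of either language, the following are equivalent:*

1. *$\mathrm{Ob}(C[M])=\mathrm{Ob}(C[N])$ for all boolean contexts $C$.*
2. *$\mathrm{Ob}(L[\widehat M/f])=\mathrm{Ob}(L[\widehat N/f])$ for all terms $f:\mathtt{Unit}\to\sigma\vdash L:\mathtt{Bool}$.*
3. *$\mathrm{Ob}(KM)=\mathrm{Ob}(KN)$ for all values $K:\sigma\to\mathtt{Bool}$.*

*Proof.* Clearly (1) implies (3). For (2) implies (1), take $L=C[f*]$ and use $\widehat M*\approx M$ and $\widehat N*\approx N$.

Assume (3). Taking $K=\lambda x.\mathcal E[x]$ and using Equation (1), we have $\mathrm{Ob}(\mathcal E[M])=\mathrm{Ob}(\mathcal E[N])$ for all closed boolean evaluation contexts $\mathcal E$. We prove (2) by induction on the height of the transition tree of $L[\widehat M/f]$.

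Treat $f$ as a value. If $L$ is a constant there is nothing to prove. If $L=\mathcal E[R]$ for a redex $R$, both instances make corresponding transitions, and the induction hypothesis and the local rules apply. Otherwise $L=\mathcal E[f*]$. Then $L[\widehat M/f]$ steps to $(\mathcal E[M])[\widehat M/f]$, so, with $\mathcal E'=\mathcal E[\widehat N/f]$, the induction hypothesis gives

$$\mathrm{Ob}(L[\widehat M/f])=\mathrm{Ob}(\mathcal E'[M])=\mathrm{Ob}(\mathcal E'[N])=\mathrm{Ob}(L[\widehat N/f]).\qquad\square$$

## 3 Undecidability at order 2

We work first at the type $\tau=(\mathtt{Unit}\to\mathtt{Unit})\to\mathtt{Unit}$. We relate its values to convex functions, use those functions to implement a game on distributions, and then encode Post's correspondence problem in the game.

### 3.1 Convex functions as values

A *max-plus polynomial* is a function $P(x)=\max_{1\le l\le k}(a_l+n_lx)$ on $\mathbb R$, with rational $a_l$ and positive integers $n_l$. It determines a value

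$$V_P=\lambda g.\ a_1\cdot(\underbrace{g*;\dots;g*}_{n_1})\ \mathtt{or}\ \cdots\ \mathtt{or}\ a_k\cdot(\underbrace{g*;\dots;g*}_{n_k})\ :\ \tau .$$

Fix a finite set $J$ with $0\notin J$, put $J_0=\{0\}\cup J$, and let $P=(P_i)_{i\in J_0}$ be a family of max-plus polynomials. The family acts coordinatewise on $\mathbb R^{J_0}$. Write $V_i$ for $V_{P_i}$. The *profile* of a value $K:\tau\to\mathtt{Bool}$ is the vector $(\mathrm{opt}(KV_i))_{i\in J_0}$.

We bound the set of profiles from both sides. Let $A$ be the least subset of $\mathbb Q^{J_0}$ that contains the constant vectors and is closed under addition and under $P$. In this section, a *distribution* is a probability vector $\mu$ on $J$ with positive entries, and $\mu\cdot a=\sum_{j\in J}\mu_ja_j$. For a set $\Lambda$ of distributions, put

$$C_\Lambda=\{a\in\mathbb R^{J_0}\mid a_0\le\mu\cdot a\text{ for all }\mu\in\Lambda\}.$$

This set contains the constant vectors and is closed under addition and convex combinations. It is also closed under coordinatewise maxima, since an average of maxima is at least the maximum of the averages.

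**Lemma 3.1.**

1. *Every element of $A$ is the profile of a value of $\mathcal L$.*
2. *If $P$ maps $C_\Lambda$ into itself, then the profile of every value $K:\tau\to\mathtt{Bool}$ of $\mathcal L_{\rm pr}$ lies in $C_\Lambda$.*

*Proof.* Consider the following submonad of the continuation monad:

$$T(X)=\{m:\mathbb R^X\to\mathbb R\mid m(\gamma+r)=m(\gamma)+r\text{ for all }\gamma\in\mathbb R^X,\ r\in\mathbb R\}.$$

Interpret choice by pointwise maximum, reward by addition of a constant, and $+_p$ by convex combination. These operations are algebraic, so $[\![M]\!](0)=[\![\mathrm{Op}(M)]\!](0)=\mathrm{opt}(M)$. Evaluation at $0$ identifies $T(1)$ with $\mathbb R$, and sequencing with addition. Thus $[\![\mathtt{Unit}\to\mathtt{Unit}]\!]$ is $\mathbb R$, the set $[\![\tau]\!]$ consists of the functions $\mathbb R\to\mathbb R$, and $V_i$ denotes $P_i$.

(1) By induction on the construction of $a\in A$, define a term $F:\tau\vdash N_a:\mathtt{Unit}$. Use $r\cdot *$ for the constant $r$, use $N_a;N_b$ for $a+b$, and use $F(\lambda\_.N_a)$ for $P(a)$. Then $\lambda F.\,N_a;\mathtt{tt}$ has profile $a$.

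(2) Define relations $R_\sigma\subseteq[\![\sigma]\!]^{J_0}$ and $R^T_\sigma\subseteq T([\![\sigma]\!])^{J_0}$ as follows. At base types and $\mathtt{Unit}$, the relation $R$ consists of the constant families. At products it is defined componentwise. A family $(f_i)$ is in $R_{\sigma\to\sigma'}$ if $(f_ix_i)\in R^T_{\sigma'}$ for all $(x_i)\in R_\sigma$. Call a family $(\gamma_i)$ of reward continuations *admissible* if $(\gamma_ix_i)\in C_\Lambda$ for all $(x_i)\in R_\sigma$. Then $(m_i)\in R^T_\sigma$ if $(m_i\gamma_i)\in C_\Lambda$ for all admissible $(\gamma_i)$.

The unit of $T$ preserves these relations by definition. So does Kleisli extension: if $(f_i)$ is related and $(\gamma_i)$ is admissible, then $(x\mapsto f_i\,x\,\gamma_i)$ is admissible. Function symbols and conditionals preserve them because related base values are equal. The three operations preserve them by the closure properties of $C_\Lambda$. By induction on terms, every term therefore sends related environments to related computations.

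As $C_\Lambda$ contains $0$ and is closed under addition, $R^T_{\mathtt{Unit}}$ and $R_{\mathtt{Unit}\to\mathtt{Unit}}$ are both $C_\Lambda$. The hypothesis thus says that $(P_i)\in R_\tau$. Hence $([\![KV_i]\!])\in R^T_{\mathtt{Bool}}$, and we apply this family to the zero continuations, which are admissible. $\square$

### 3.2 Instructions and safe sets

Fix an integer $H\ge2$. An *instruction* is a triple $(g,h,I)$, where $g,h\in\mathbb Q^J$ and each $I_j$, for $j\in J$, is a nonempty closed subinterval of $[1/H,H]$ with rational endpoints. A distribution $\mu'$ *answers* the instruction at $\mu$ if $\mu'\cdot h=0$ and one of the following holds:

- (a) $\mu\cdot g=0$, and $\mu'_j/\mu_j\in I_j$ for all $j$;
- (b) $\mu\cdot g\ge1$, and $\mu'_j/\mu_j\in[1/H,H]$ for all $j$.

So the intervals are binding in case (a), and may be ignored in case (b). Given a finite list of instructions, a set $\Lambda$ of distributions is *safe* if every instruction has an answer in $\Lambda$ at every $\mu\in\Lambda$.

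Number the instructions $\iota=1,2,\dots$. Choose positive integers $n_\iota$, divisible by $H$ and by the denominators of all the endpoints, with $n_{\iota+1}/H\ge Hn_\iota+2$. For the instruction $\iota=(g,h,I)$, define $G^\iota_0(x)=n_\iota x$ and, for $j\in J$,

$$G^\iota_j(x)=g_j+\max\Big\{\max_{m\in I_j}m\,n_\iota(x-h_j),\ \ \max_{m\in[1/H,H]}m\,n_\iota(x-h_j)-1\Big\}.\tag{3}$$

The inner maxima are attained at endpoints. So these are max-plus polynomials, with slopes in $[n_\iota/H,Hn_\iota]$.

A value of type $\tau$ provides only one function, so we merge the $G^\iota$. Let $B$ be one more than the largest $|h_j|$ in any instruction.

**Lemma 3.2.** *From the instructions one can compute a family $P$ of max-plus polynomials such that:*

1. *If $\Lambda$ is safe, then $P$ maps $C_\Lambda$ into itself.*
2. *If $a\in A$ and $|a_i|\le B$ for all $i\in J_0$, then $G^\iota(a)\in A$ for every $\iota$.*

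*Proof.* Choose a rational $Z>0$ with $Z\ge2|G^\iota_i(x)|$ for all $\iota$, all $i$ and all $|x|\le B$. Put $\ell_\iota=Hn_\iota+1$ and $s_\iota=Z(\ell_1+\dots+\ell_{\iota-1})$, and define

$$P_i(x)=\max_\iota\big(s_\iota+G^\iota_i(x-\iota Z)\big).$$

(1) As $C_\Lambda$ is closed under maxima and addition of constants, it suffices to show that each $G^\iota$ preserves it. Let $a\in C_\Lambda$ and $\mu\in\Lambda$, and let $\mu'\in\Lambda$ answer $\iota$ at $\mu$. Take $m=\mu'_j/\mu_j$ in Equation (3), using the first alternative in case (a) and the second in case (b). In either case,

$$\mu\cdot G^\iota(a)\ \ge\ n_\iota\sum_j\mu'_j(a_j-h_j)\ =\ n_\iota\,\mu'\cdot a\ \ge\ n_\iota a_0\ =\ G^\iota_0(a_0).$$

(2) It suffices to show that $P_i(x+\iota Z)=s_\iota+G^\iota_i(x)$ for $|x|\le B$. Consider the contribution of another instruction $\kappa$ to the maximum.

If $\kappa>\iota$, then $s_\kappa-s_\iota\le(\kappa-\iota)Z\ell_{\kappa-1}$, and the slopes of $G^\kappa_i$ are at least $\ell_{\kappa-1}+1$. If $\kappa<\iota$, then $s_\iota-s_\kappa\ge(\iota-\kappa)Z\ell_\kappa$, and those slopes are at most $\ell_\kappa-1$. In both cases,

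$$s_\kappa+G^\kappa_i(x+(\iota-\kappa)Z)\ \le\ s_\iota+G^\kappa_i(x)-Z\ \le\ s_\iota+G^\iota_i(x).\qquad\square$$

A client can execute instructions backwards, acting on small perturbations of the vectors $h$ and $g$. Say that $v\in\mathbb Q^J$ is *available at* $g\in\mathbb Q^J$ if $(0;\,g+\varepsilon v)\in A$ for all sufficiently small rational $\varepsilon>0$. Here the entry before the semicolon is coordinate $0$. Note that $0$ is available at $0$.

**Lemma 3.3.** *Let $(g,h,I)$ be one of the instructions, and put $m_j=\min I_j$. Suppose that $v'$ is available at $h$, and that $s\in\mathbb Q$ satisfies $v'_j\le s$ whenever $I_j$ is not a singleton. Then the vector $v$ given by*

$$v_j=s+m_j(v'_j-s)$$

*is available at $g$.*

*Proof.* For small $\varepsilon$, the vector $a$ with $a_0=-\varepsilon s$ and $a_j=h_j+\varepsilon(v'_j-s)$ is in $A$ and is bounded by $B$. So $G^\iota(a)\in A$, where $\iota$ is the instruction. For small $\varepsilon$ the first alternative in Equation (3) is near $0$ and the second is near $-1$. By the hypothesis on $s$, the first is attained at $m_j$. Thus

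$$G^\iota_0(a_0)=-n_\iota\varepsilon s,\qquad G^\iota_j(a_j)=g_j+n_\iota\varepsilon m_j(v'_j-s).$$

Adding the constant $n_\iota\varepsilon s$ gives $(0;\,g+n_\iota\varepsilon v)\in A$. $\square$

### 3.3 Simulating a register machine

An instance of the *modified Post correspondence problem* is a list of pairs $(u_0,w_0),\dots,(u_t,w_t)$ of words over $\{1,2\}$. A solution is a possibly empty sequence of indices with $u_0u_{i_1}\cdots u_{i_n}=w_0w_{i_1}\cdots w_{i_n}$. The existence of a solution is $\Sigma^0_1$-complete [HU79]. Fix an instance.

**Matrices.** Read a pair of words as base-3 numerals $U,W$, and represent it by

$$y=(U^2,UW,W^2,U,W,1).$$

Appending the $i$th pair multiplies $y$ by an upper triangular matrix $A_i$ with nonnegative entries and positive diagonal. The linear function $\psi(y)=y_1-2y_2+y_3-y_6/2$ equals $(U-W)^2-1/2$, which is negative exactly when the words are equal.

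Positive rescaling does not affect signs. So we rescale each $A_i$ to have row sums at most 1, and rescale the vector $y^0$ of $(u_0,w_0)$ to lie in $[0,1]^6$. The instance has a solution iff $\psi(A_{i_n}\cdots A_{i_1}y^0)<0$ for some sequence of indices.

**The machine.** Store $y$ in seven registers as $x=(1+y_1,\dots,1+y_6,1)\in[1,2]^7$, and let $x^0$ store $y^0$. As $A_i$ is upper triangular, it can be applied in place by six assignments $x_r:=\alpha\cdot x$, for $r=1,\dots,6$ in that order. Here $\alpha$ is the $r$th row of $A_i$, extended by a seventh entry that makes its sum 1. So $\alpha$ is a probability vector with $\alpha_r>0$. Every assignment preserves $[1,2]^7$ and fixes the all-ones vector $\mathbf 1$. With

$$\varphi=\tfrac14\big(1,-2,1,0,0,-\tfrac12,\tfrac12\big)$$

we have $\varphi\cdot x=\psi(y)/4$ and $\varphi\cdot\mathbf 1=0$.

The machine is a directed graph on a finite set $Q$ of *modes*, including $\mathsf{start}$, $\mathsf{hub}$ and $\mathsf{end}$. The edges $\mathsf{start}\to\mathsf{hub}$ and $\mathsf{hub}\to\mathsf{end}$ leave the registers unchanged. For each $A_i$ there is a cycle of twelve edges from $\mathsf{hub}$ to itself, through new modes, with two edges for each assignment. The first leaves the registers unchanged and enters a *preparatory* mode. The second performs the assignment. The instance has a solution iff the machine can go from $(\mathsf{start},x^0)$ to some $(\mathsf{hub},x)$ with $\varphi\cdot x<0$.

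Give each mode $q$ a weight vector $\beta^q\in(0,2]^7$:

- for the mode preparing $x_r:=\alpha\cdot x$, put $\beta^q_r=\alpha_r$, and $\beta^q_j=1+\alpha_j$ for $j\neq r$;
- put $\beta^{\mathsf{end}}=\mathbf 1-\varphi$;
- for all other modes, put $\beta^q=\mathbf 1$.

If an assignment edge leads from $(q,x)$ to $(q',x')$, then

$$\beta^q\cdot x=\sum_{j\ne r}x_j+\alpha\cdot x=\beta^{q'}\cdot x'.\tag{4}$$

**Configurations as distributions.** Let $J$ be the disjoint union of $\{1,\dots,7\}$, the set $Q$, and a spare index $\mathsf{sp}$. Put $\theta=1/(8|J|)$. For $q\in Q$ and $x\in[1,2]^7$, define a distribution $\mu(q,x)$ by

$$\mu(q,x)_j=\theta\beta^q_jx_j\quad(1\le j\le7),\qquad \mu(q,x)_q=\theta,\qquad \mu(q,x)_p=2\theta\quad(p\in Q,\ p\neq q),$$

with the remaining mass at $\mathsf{sp}$. That mass is at least $1/2$, since $(28+2|Q|)\theta\le1/2$. Write $\mu^0$ for $\mu(\mathsf{start},x^0)$.

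For $i\in J$, let $\nu^i$ be the average of the uniform distribution on $J$ and the point mass at $i$. The $\nu^i$ are linearly independent. Choose $H$ so that all entries of all the $\mu(q,x)$ and $\nu^i$ are at least $1/H$. All ratios of such entries then lie in $[1/H,H]$.

Let $b^q\in\mathbb Q^J$ have entry $1/\theta-1$ at $q$ and $-1$ elsewhere. Then $\mu\cdot b^q=\mu_q/\theta-1$ for every distribution $\mu$, so

$$\mu(q,x)\cdot b^q=0,\qquad \mu(p,x)\cdot b^q=1\quad(p\neq q),\qquad \nu^i\cdot b^q\ge1.\tag{5}$$

**The instructions.** The *free index* $f$ of an edge is $r$ if the edge assigns to $x_r$, and is $\mathsf{sp}$ otherwise. Suppose that the edge takes $(q,x)$ to $(q',x')$. For $j\ne f$, the ratio

$$m_j=\mu(q',x')_j\,/\,\mu(q,x)_j$$

does not depend on $x$. This is immediate for registers and modes. For $j=\mathsf{sp}$ on an assignment edge, the ratio is 1 by Equation (4). We use three kinds of instructions.

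- For each edge $q\to q'$ other than $\mathsf{hub}\to\mathsf{end}$, there is a *move* $(b^q,b^{q'},I)$, with $I_f=[1/H,H]$ and $I_j=\{m_j\}$ for $j\ne f$.
- For the edge $\mathsf{hub}\to\mathsf{end}$, there is the *test* $(b^{\mathsf{hub}},0,I)$, with $I_{\mathsf{sp}}=[1,H]$ and $I_j=\{m_j\}$ for $j\neq\mathsf{sp}$.
- For each $i\in J$, there is a *check* $(b^{\mathsf{start}},0,I)$, with $I_j=\{\nu^i_j/\mu^0_j\}$ for all $j$.

The test allows the spare mass to grow but not to shrink. Its purpose comes from the identity

$$\mu(\mathsf{end},x)_{\mathsf{sp}}-\mu(\mathsf{hub},x)_{\mathsf{sp}}=\theta\,\varphi\cdot x.\tag{6}$$

The checks serve to pin down the initial distribution. Let $P$ be obtained from these instructions by Lemma 3.2, and put $c=-(|J|+1)\,b^{\mathsf{start}}$. Note that $\mu^0\cdot c=0$.

**Lemma 3.4.** *If the instance has no solution, then $\mu^0$ belongs to a safe set.*

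*Proof.* Let $\Lambda$ consist of the $\mu(q,x)$ with $(q,x)$ reachable from $(\mathsf{start},x^0)$, the $\mu(q,\mathbf 1)$ with $q\neq\mathsf{start}$, and the $\nu^i$. Take $\mu\in\Lambda$ and an instruction $(b^q,h,I)$.

Suppose first that $\mu$ is not of the form $\mu(q,x)$. Then $\mu\cdot b^q\ge1$ by Equation (5), so we may use case (b). If $h=0$, answer with $\mu$. If $h=b^{q'}$, answer with $\mu(q',\mathbf 1)$. This is in $\Lambda$ because no edge enters $\mathsf{start}$.

Now suppose that $\mu=\mu(q,x)$, so that $\mu\cdot b^q=0$. We use case (a).

- A move is answered by the distribution of the next configuration. This is in $\Lambda$, since assignments fix $\mathbf 1$.
- For the test, $\varphi\cdot x\ge0$, because either $x=\mathbf 1$ or $(\mathsf{hub},x)$ is reachable. By Equation (6), $\mu(\mathsf{end},x)$ is an answer.
- For the $i$th check, $q=\mathsf{start}$ and so $\mu=\mu^0$. Then $\nu^i$ is an answer. $\square$

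**Lemma 3.5.** *If the instance has a solution, then some $a\in A$ has $a_0=0$ and $c_j+a_j<0$ for all $j\in J$.*

*Proof.* Take a run from $(\mathsf{start},x^0)$ to $(\mathsf{hub},x)$ with $\varphi\cdot x<0$, and put $\delta=-\theta\,\varphi\cdot x>0$. We show, backwards along the run, that for each configuration $(q,z)$ some $v$ is available at $b^q$ with $\mu(q,z)\cdot v=-\delta$.

For the last configuration, apply Lemma 3.3 to the test, with $v'=0$ and $s=1$. It makes $v=\mathbf 1-m$ available at $b^{\mathsf{hub}}$, where $m_{\mathsf{sp}}=1$. By Equation (6),

$$\mu(\mathsf{hub},x)\cdot v=1-\Big(\sum_{j\neq\mathsf{sp}}\mu(\mathsf{end},x)_j+\mu(\mathsf{hub},x)_{\mathsf{sp}}\Big)=-\delta .$$

Next consider a step of the run, from $\mu$ to $\mu'$, with free index $f$. Let $v'$ be the vector obtained for $\mu'$. Apply Lemma 3.3 to the corresponding move, with $s=v'_f$. The resulting $v$ satisfies

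$$\mu\cdot v=v'_f+\sum_{j\ne f}\mu'_j(v'_j-v'_f)=\mu'\cdot v'=-\delta.$$

We thus obtain a vector $v$ available at $b^{\mathsf{start}}$ with $\mu^0\cdot v=-\delta$. It remains to make all its coordinates negative. Put $u=-\delta\mathbf 1-v$, so that $\mu^0\cdot u=0$. The vectors $m^i=(\nu^i_j/\mu^0_j)_j$ form a basis of $\mathbb Q^J$, so $u=\sum_it_im^i$ for some rationals $t_i$. Since $\mu^0\cdot m^i=1$, we have $\sum_it_i=0$, and hence

$$u=\sum_it_i(m^i-\mathbf 1).$$

Each summand is available at $b^{\mathsf{start}}$, by Lemma 3.3 applied to the $i$th check with $v'=0$ and $s=-t_i$. Choose one sufficiently small $\varepsilon$, and add the $|J|+1$ elements of $A$ given by $v$ and these summands. The sum is $(0;\,-c-\varepsilon\delta\mathbf 1)$, as required. $\square$

### 3.4 Undecidability at every higher type

Write $\sigma\lhd\sigma'$ if there are values $e:\sigma\to\sigma'$ and $d:\sigma'\to\sigma$ of $\mathcal L$ such that $d(e\,x)=x$ holds in every monadic semantics. This relation is reflexive and transitive.

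**Lemma 3.6.** *If $\sigma$ has order at least 2, then $\tau\lhd\sigma$.*

*Proof.* Every type has a value. Using these values as defaults, we have $\mathtt{Unit}\lhd\sigma$ for every $\sigma$, each factor of a product is a retract of the product, and $\sigma_2\lhd(\sigma_1\to\sigma_2)$. Moreover, retractions $(e_1,d_1)$ for $\sigma_1\lhd\sigma_1'$ and $(e_2,d_2)$ for $\sigma_2\lhd\sigma_2'$ give $(\sigma_1\to\sigma_2)\lhd(\sigma'_1\to\sigma'_2)$, by

$$f\mapsto\lambda y.\,e_2(f(d_1y)),\qquad g\mapsto\lambda x.\,d_2(g(e_1x)).$$

It follows that $\mathtt{Unit}\to\mathtt{Unit}$ is a retract of every type of order at least 1. A type of order at least 2 has a factor or result type of order at least 2, or else it is a function type whose argument type has order at least 1. Induction handles the first case, and the function space construction handles the second. $\square$

**Theorem 3.7 (Undecidability).** *Let $\sigma$ be any type of order at least 2. From an instance of the modified Post correspondence problem one can compute programs $M,N:\sigma$ of $\mathcal L$ such that:*

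1. *If the instance has no solution, then $M\approx N$ in both languages.*
2. *If it has a solution, then $M\not\approx_{\rm r}N$ in both languages.*

*Hence $\approx$, $\approx_{\rm r}$, and all the other observational equivalences of [AP23] are $\Pi^0_1$-complete at $\sigma$, in both languages.*

*Proof.* First let $\sigma=\tau$. Enumerate $J$ as $j_1,\dots,j_k$ and put

$$M=c_{j_1}\cdot V_{j_1}\ \mathtt{or}\ \cdots\ \mathtt{or}\ c_{j_k}\cdot V_{j_k},\qquad N=M\ \mathtt{or}\ V_0 .$$

If $K$ has profile $a$, then Equation (1) gives

$$\mathrm{opt}(KM)=\max_{j\in J}(c_j+a_j),\qquad\mathrm{Op}(KN)=\mathrm{Op}(KM)\ \mathtt{or}\ \mathrm{Op}(KV_0).$$

Suppose that there is no solution. By Lemmas 3.4, 3.2 and 3.1, the profile $a$ of every $K$ of $\mathcal L_{\rm pr}$ satisfies

$$\mathrm{opt}(KV_0)=a_0\le\mu^0\cdot a=\sum_j\mu^0_j(c_j+a_j)\le\mathrm{opt}(KM).$$

By Equation (2), $\mathrm{Op_s}(KN)=\mathrm{Op_s}(KM)$. So $M\approx N$ by Lemma 2.1.

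Suppose that there is a solution. Lemmas 3.5 and 3.1 give a value $K$ of $\mathcal L$ with $\mathrm{opt}(KM)<0=\mathrm{opt}(KN)$.

For general $\sigma$, take $(e,d)$ from Lemma 3.6 and use $eM$ and $eN$. If $M\approx N$, then $eM\approx eN$. If $eM\approx_{\rm r}eN$, then $M\approx d(eM)\approx_{\rm r}d(eN)\approx N$. $\square$

A $\Pi^0_1$-complete set is not recursively enumerable, so we obtain:

**Corollary 3.8.** *Fix either language, any of these equivalences, and any type of order at least 2. No recursively enumerable proof system is sound and complete for the equivalence at that type. No semantics in which equality of the denotations of programs is semidecidable is fully abstract at that type.*

## 4 Choices and rewards at order 1

In this section and the next, the programs being compared have finitary types of order at most 1. Such a type is a product of copies of $\mathtt{Bool}$, of $\mathtt{Unit}$, and of function types $o\to\sigma$. Here $o$ has order 0, and so has finitely many values, and $\sigma$ is again of the same kind.

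A value of such a type is uniquely $d[W_1,\dots,W_m]$. The *shape* $d$ records its boolean components, and the $W_l$ are its function components. Each type has finitely many shapes.

### 4.1 Clients

We first put contexts in a normal form. This works for both languages, with $+_p$ omitted for $\mathcal L$. A *client* is a boolean term whose free variables have finitary function types of order 1, generated by

$$t::=\mathtt{tt}\mid\mathtt{ff}\mid r\cdot t\mid t\ \mathtt{or}\ t\mid t+_pt\mid\mathtt{call}\ f(c)\ \{d[\vec f\,']\Rightarrow t_d\}_d .$$

The last form abbreviates a term that applies the variable $f$ to the closed value $c$, inspects the shape $d$ of the result, binds its function components to fresh variables $\vec f\,'$, and continues with $t_d$.

**Lemma 4.1.** *Let $L$ be a boolean term whose free variables $\vec f$ have finitary function types of order 1. There is a client $t$ with $\mathrm{Op}(L[\vec W/\vec f\,])=\mathrm{Op}(t[\vec W/\vec f\,])$ for all closed values $\vec W$.*

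*Proof.* Evaluate $L$, treating variables as values. Each term reached is a boolean constant, or is $\mathcal E[R]$ for a redex $R$, or is $\mathcal E[fc]$. In the last case $c$ is closed, since it has order 0. At a redex, follow its transitions. At $\mathcal E[fc]$, branch over all shapes $d$, continuing with $\mathcal E[d[\vec f\,']]$.

The resulting tree is finitely branching. To see that it is finite, define for each finitary function type of order 1 a value $U$ that ignores its argument and chooses, by $\mathtt{or}$, among all results $d[U_1,\dots,U_m]$. The $U_l$ are the corresponding values of smaller types. Substituting these values for variables turns any infinite path in the tree into an infinite transition sequence of a program, which is impossible.

Erasing the ordinary steps from the tree gives $t$. The equation follows by induction on the tree, using Equation (1) at calls. $\square$

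### 4.2 Probes

For the rest of this section we work in $\mathcal L$. Let $W:o\to\sigma$ and $c:o$ be values. List the leaves of $\mathrm{Op}(Wc)$ from left to right, as $d_i[W_{i1},\dots,W_{im}]$, and let $r_i$ be the total reward on the path to the $i$th leaf. We call these the *alternatives* of $Wc$.

We define probes and calls by induction on types. A *probe* is a finite list of calls. A *call* of type $o\to\sigma$ is a tuple $\kappa=(c,d,\omega_1,\dots,\omega_m)$, consisting of an argument, an expected shape, and a probe for each function component of $\sigma$. Their *rewards*, in $\mathbb Q\cup\{-\infty\}$, are

$$\mathrm{rew}_W(\omega)=\sum_{\kappa\text{ in }\omega}\mathrm{rew}_W(\kappa),\qquad
\mathrm{rew}_W(\kappa)=\max_{i\,:\,d_i=d}\Big(r_i+\sum_l\mathrm{rew}_{W_{il}}(\omega_l)\Big),\tag{7}$$

with $\max\emptyset=-\infty$. When $\mathrm{rew}_W(\kappa)$ is finite, the *choice* of $W$ at $\kappa$ is the least $i$ attaining the maximum.

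To account for ties we need one more notion. A *marked call* is a call $\kappa$ together with a chain $\kappa=\kappa_1,\dots,\kappa_n$, where $\kappa_{e+1}$ is an entry of the $l_e$th probe of $\kappa_e$. Writing $c_e$ and $d_e$ for the argument and shape of $\kappa_e$, its *address* is

$$(c_1,d_1,l_1,\ \dots,\ c_{n-1},d_{n-1},l_{n-1},\ c_n).$$

The last shape is not part of the address. If $\mathrm{rew}_W(\kappa)$ is finite, the *choice sequence* $\mathrm{ch}_W(\kappa)$ is $(i_1,\dots,i_n)$, where $i_1$ is the choice of $W$ at $\kappa_1$, then $i_2$ is the choice of $W_{i_1l_1}$ at $\kappa_2$, and so on. We order choice sequences lexicographically.

**Theorem 4.2.** *Let $M$ and $N$ be programs of $\mathcal L$ of the same finitary type of order at most 1.*

1. *$M\approx_{\rm r}N$ iff $\mathrm{rew}_{\widehat M}(\kappa)=\mathrm{rew}_{\widehat N}(\kappa)$ for all calls $\kappa$.*
2. *$M\approx N$ iff, in addition, all marked calls $\kappa,\kappa'$ with finite rewards and the same address satisfy*
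$$\mathrm{ch}_{\widehat M}(\kappa)\le\mathrm{ch}_{\widehat M}(\kappa')\iff\mathrm{ch}_{\widehat N}(\kappa)\le\mathrm{ch}_{\widehat N}(\kappa').$$

*Proof.* By Lemmas 2.1 and 4.1, it suffices to consider clients $t$ with one free variable $f$, instantiated by $W=\widehat M$ or $W=\widehat N$.

A branch $\beta$ of $t$ determines a final boolean and the sum $r(\beta)$ of the client's own rewards. It also determines a probe $\omega(\beta)$. Its entries are the calls of $f$ on the branch, and each call of another variable is placed under the call that bound that variable.

The leaves of $\mathrm{Op}(t[W/f])$ are the *runs*: a run is a branch together with an alternative of the required shape for each call on it. From left to right, runs are ordered lexicographically by their successive decisions.

By Equation (7), the best reward of a run along $\beta$ is $r(\beta)+\mathrm{rew}_W(\omega(\beta))$. When this is finite, a run along $\beta$ attains it exactly when it takes a maximizing alternative at every call. The *first best run* along $\beta$ therefore takes the choice at every call.

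*Sufficiency.* Under condition (1), each branch has the same best reward for $\widehat M$ and $\widehat N$. So $M\approx_{\rm r}N$, and the optimal branches are the same for both.

Now assume condition (2) as well. The selected branch is the optimal branch whose first best run is leftmost. So it suffices to show that two distinct optimal branches $\beta,\beta'$ compare in the same way for $\widehat M$ and $\widehat N$.

The branches share an initial segment, and then part at an $\mathtt{or}$ or at a call. Each shared call, including the one at which they part if there is one, determines marked calls in $\omega(\beta)$ and $\omega(\beta')$ with the same address. A call comes after its ancestors. Hence the two first best runs first differ at the earliest shared call whose two choice sequences differ, and they are ordered as those sequences are. If there is no such call, they first differ at the client's $\mathtt{or}$, which orders them. Condition (2), applied in both orders, makes this comparison the same for $\widehat M$ and $\widehat N$. Thus $M\approx N$.

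*Necessity.* Given $\kappa$, consider the client that performs all the calls in $\kappa$, parents before children, and stops with reward $-D$ on any unexpected shape. If $\mathrm{rew}_W(\kappa)$ is finite, it is the optimal reward for all large $D$. Otherwise the optimal reward tends to $-\infty$ with $D$. So $M\approx_{\rm r}N$ implies condition (1).

Now suppose that $M\approx N$, and take $\kappa,\kappa'$ as in condition (2). Consider a client that first performs the $n$ calls of their common address. If $\kappa_n$ and $\kappa'_n$ expect different shapes, it branches on the last shape received. Otherwise it branches by $\mathtt{or}$. The first branch performs the remaining calls of $\kappa$, collects $-\mathrm{rew}_W(\kappa)$, and returns $\mathtt{tt}$. The second does the same for $\kappa'$ and returns $\mathtt{ff}$. Unexpected shapes incur a large penalty.

By condition (1), this is the same client for $W=\widehat M$ and $W=\widehat N$. Both branches are optimal, with reward 0. Their first best runs begin with $\mathrm{ch}_W(\kappa)$ and $\mathrm{ch}_W(\kappa')$, and these sequences can be equal only if the client branches by $\mathtt{or}$. So it returns $\mathtt{tt}$ exactly when $\mathrm{ch}_W(\kappa)\le\mathrm{ch}_W(\kappa')$. Condition (2) follows. $\square$

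### 4.3 Decidability

We use standard facts about Presburger arithmetic. It is decidable, its definable subsets of $\mathbb Z^n$ are effectively the semilinear sets [GS66], and the submonoid generated by a semilinear set is effectively semilinear [ES69].

These facts extend to $\mathbb Z\cup\{-\infty\}$. Let a pair $(a,e)\in\mathbb Z\times\mathbb N$ stand for $a$ if $e=0$, and for $-\infty$ otherwise. This decoding is definable and preserves addition.

**Theorem 4.3.** *In $\mathcal L$, both $\approx$ and $\approx_{\rm r}$ are decidable at finitary types of order at most 1.*

*Proof.* Let $\mathcal W$ be the least set containing $\widehat M$ and $\widehat N$ and closed under taking function components of alternatives. It is finite and computable, since types decrease at each step. Clearing denominators, we may assume that all rewards of alternatives are integers.

For a function type $\rho$, let $\mathcal W_\rho$ consist of the members of $\mathcal W$ of that type. Let $X_\rho$ be the set of vectors $(\mathrm{rew}_W(\omega))_{W\in\mathcal W_\rho}$, with $\omega$ ranging over probes. Let $Y_\rho$ be the corresponding set for calls.

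Both sets are effectively Presburger-definable, by induction on $\rho$. For each of the finitely many pairs $(c,d)$, Equation (7) defines the vector of a call from the vectors of its probes, and these range independently over sets $X$ at smaller types. This defines $Y_\rho$, and $X_\rho$ is the monoid it generates.

Condition (1) of Theorem 4.2 says that two coordinates agree throughout one of the sets $Y_\rho$, so it is decidable.

For condition (2), there are finitely many addresses and finitely many possible choice sequences. Fix an address and sequences $s,s'$. We claim that a Presburger sentence expresses the existence of a marked call with that address, finite rewards, and choice sequences $s$ for $\widehat M$ and $s'$ for $\widehat N$.

The sentence takes a disjunction over the last shape. It quantifies over vectors in the sets $X$ for all the probes along the chain, with the marked entries removed. Working up the chain, it adds the vector of $\kappa_{e+1}$ to that of the appropriate probe and obtains the vector of $\kappa_e$ by Equation (7). Finiteness and the choices are then expressed by linear comparisons.

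We can therefore compute the finite set of pairs $(s,s')$ that occur at each address, and check condition (2) on those sets. $\square$

## 5 Adding probabilities

With probabilistic choice, a client can estimate the distribution of a function's results by sampling it. We use this ability to characterize expected rewards at order 1 by a simulation. It is a relative of probabilistic simulation [SL95], which characterizes testing for finite probabilistic processes [DvGHM08]. That copying increases the power of probabilistic tests is also well known [vBMOW05, CD14]. Here we must in addition handle rewards and the optimizing choices of the functions being sampled.

### 5.1 Convex simulation

In this section, distributions are finitely supported probability distributions on values. A *pure outcome* of a program $M$ is a pair $(r,\nu)$ consisting of the expected reward and the value distribution of some strategy. There are finitely many, and they are rational. Let $\mathrm{Out}(M)$ be their convex hull. Equation (1) gives

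$$\mathrm{opt}(\mathcal E[M])=\max_{(r,\nu)\in\mathrm{Out}(M)}\Big(r+\sum_X\nu(X)\,\mathrm{opt}(\mathcal E[X])\Big),\tag{8}$$

with the maximum attained at a pure outcome.

We define a relation $V\preceq\mu$ between values and distributions of the same type, by induction on the type.

- At a type that is not a function type, $d[W_1,\dots,W_m]\preceq\mu$ if every value in the support of $\mu$ has shape $d$, and $W_l\preceq\mu_l$ for each $l$. Here $\mu_l$ is the distribution of the $l$th function component.
- At a function type, $V\preceq\mu$ if the following holds for every argument $c$ and every pure outcome $(r,\nu)$ of $Vc$. For each $U\in\operatorname{supp}\mu$ there are $(r_U,\nu_U)\in\mathrm{Out}(Uc)$ and a coupling $\pi_U$ of $\nu$ and $\nu_U$ such that

$$r\le\sum_U\mu(U)\,r_U\qquad\text{and}\qquad X\preceq\mu^X\ \text{ for all }X\in\operatorname{supp}\nu,\tag{9}$$

where $\mu^X(Y)=\sum_U\mu(U)\,\pi_U(X,Y)/\nu(X)$.

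Each $U$ is coupled to $\nu$ separately, so observing $X$ does not change the weight of $U$. This is the essential difference from Section 3, where instructions do change the weights.

Write $V\sqsubseteq\mu$ if $\mathrm{opt}(KV)\le\sum_U\mu(U)\,\mathrm{opt}(KU)$ for all values $K$ of $\mathcal L_{\rm pr}$ with boolean result. We show that the two relations coincide.

**Lemma 5.1.** *If $V\preceq\mu$, then $V\sqsubseteq\mu$.*

*Proof.* By Lemma 4.1, applied to $K(d[\vec f\,])$, it suffices to prove the following for all clients $t$. If $\mu$ is a distribution on tuples of function values, and $W_l\preceq\mu_l$ for each marginal $\mu_l$, then

$$\mathrm{opt}(t[\vec W])\le\sum_{\vec U}\mu(\vec U)\,\mathrm{opt}(t[\vec U]).$$

We use induction on $t$. Constants, rewards and probabilistic choices are immediate. For $\mathtt{or}$, a maximum of averages is at most the average of the maxima.

Suppose that $t$ calls $f_l(c)$, and write $t_Y$ for its continuation after the result $Y$. Choose a pure outcome $(r,\nu)$ of $W_lc$ attaining the maximum in Equation (8), and take witnesses for $W_l\preceq\mu_l$.

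For $X\in\operatorname{supp}\nu$, give the pair $(\vec U,Y)$ probability $\mu(\vec U)\,\pi_{U_l}(X,Y)/\nu(X)$. The marginals of this distribution are $\mu$ and $(\mu_l)^X$. By (9), $Y$ has the shape of $X$ almost surely, and the induction hypothesis applies to the continuation for that shape. Multiplying the resulting inequalities by $\nu(X)$ and summing, we get

$$\begin{aligned}\mathrm{opt}(t[\vec W])&=r+\sum_X\nu(X)\,\mathrm{opt}(t_X[\vec W])\\&\le\sum_{\vec U}\mu(\vec U)\Big(r_{U_l}+\sum_Y\nu_{U_l}(Y)\,\mathrm{opt}(t_Y[\vec U])\Big)\ \le\ \sum_{\vec U}\mu(\vec U)\,\mathrm{opt}(t[\vec U]).\qquad\square\end{aligned}$$

### 5.2 Full abstraction

For the converse we need a lemma about sampling. Suppose that $V\sqsubseteq\mu$ at a function type, and fix an argument $c$ and a pure outcome $(r,\nu)$ of $Vc$. Let $\mathcal Y$ be the finite set of leaves of $\mathrm{Op}(Vc)$ and of the $\mathrm{Op}(Uc)$, for $U\in\operatorname{supp}\mu$.

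Let $\mathcal Z$ be the set of families $z=(r_U,\pi_U)_U$ such that $\pi_U$ couples $\nu$ with some $\nu_U$ satisfying $(r_U,\nu_U)\in\mathrm{Out}(Uc)$. This set is nonempty, compact and convex. Let $\mathcal A$ be the set of arrays

$$a(X,Y)=\mathrm{opt}(K_XY)-\mathrm{opt}(K_XX)\qquad(X\in\operatorname{supp}\nu,\ Y\in\mathcal Y)$$

arising from families $(K_X)$ of values with boolean result. Put

$$\Phi(z,a)=\sum_U\mu(U)\Big(r_U+\sum_{X,Y}\pi_U(X,Y)\,a(X,Y)\Big)-r .$$

**Lemma 5.2.** *For every $a\in\mathcal A$, we have $\max_{z\in\mathcal Z}\Phi(z,a)\ge0$.*

*Proof.* For a distribution $\xi$ on $\mathcal Y$, let $\Theta(\xi)$ be the maximum of $\sum\pi(X,Y)\,a(X,Y)$ over couplings $\pi$ of $\nu$ and $\xi$. As the value of a parametric linear program, $\Theta$ is concave and continuous. The diagonal coupling shows that $\Theta(\nu)\ge0$.

For each $n$ such that $n\nu$ is integral, define a value $K^n$ that does the following with its argument $f$:

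1. It calls $f$ on $c$ a total of $n$ times, obtaining $Y_1,\dots,Y_n$.
2. It chooses, by $\mathtt{or}$, a sequence $X_1,\dots,X_n$ in which each $X$ occurs $n\nu(X)$ times.
3. For each $i$, it collects the reward $-\mathrm{opt}(K_{X_i}X_i)$ and runs $K_{X_i}Y_i$. It then returns $\mathtt{tt}$.

Let $\xi_n$ be the empirical distribution of the $Y_i$. The optimal reward of the last two stages is $n\Theta(\xi_n)$, because a transportation polytope with integer margins has integer vertices.

By Equation (8), $\mathrm{opt}(K^nU)$ is therefore the largest value of $\mathbb E[\sum_ir_i+n\Theta(\xi_n)]$ over processes of the following kind. At step $i$, an outcome $(r_i,\nu_i)\in\mathrm{Out}(Uc)$ is chosen as a function of $Y_1,\dots,Y_{i-1}$, and $Y_i$ is drawn from $\nu_i$. The expected average $(\bar r,\bar\nu)$ of these outcomes lies in $\mathrm{Out}(Uc)$, and $\mathbb E[\xi_n]=\bar\nu$. So Jensen's inequality gives

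$$\tfrac1n\,\mathrm{opt}(K^nU)\ \le\ \max_{(r',\nu')\in\mathrm{Out}(Uc)}\big(r'+\Theta(\nu')\big).$$

For $V$, choose $(r,\nu)$ at every step. By the law of large numbers,

$$\liminf_n\tfrac1n\,\mathrm{opt}(K^nV)\ \ge\ r+\Theta(\nu)\ \ge\ r .$$

As $V\sqsubseteq\mu$, we conclude that

$$r\le\sum_U\mu(U)\max_{(r',\nu')\in\mathrm{Out}(Uc)}\big(r'+\Theta(\nu')\big)=r+\max_z\Phi(z,a).\qquad\square$$

**Lemma 5.3.** *If $V\sqsubseteq\mu$, then $V\preceq\mu$.*

*Proof.* We use induction on the type. If it is not a function type, a continuation that rewards the shape of $V$ shows that $\mu$ is concentrated on that shape. Composing continuations with projections gives $W_l\sqsubseteq\mu_l$ for each function component, and the induction hypothesis applies.

At a function type, use the notation above. The set $\mathcal A$ is closed under addition, using $\lambda y.\,K_Xy;K'_Xy$. It is closed under multiplication by rationals $p\in[0,1]$, using $\lambda y.\,K_Xy+_p\mathtt{tt}$. Its closure is therefore a convex cone, and Lemma 5.2 extends to that closure by continuity.

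The function $\Phi$ is continuous and affine in each argument, and $\mathcal Z$ is compact and convex. By the minimax theorem [Sio58], $\max_z\inf_a\Phi=\inf_a\max_z\Phi\ge0$. So a single $z\in\mathcal Z$ satisfies $\Phi(z,a)\ge0$ for all $a\in\mathcal A$.

Taking $a=0$ gives the first part of (9). For the second, fix $X$ and any $K$. Let $K_X$ run $K$ on its argument $n$ times, and let the other members of the family be $\lambda\_.\mathtt{tt}$. Dividing $\Phi(z,a)\ge0$ by $n\nu(X)$ and letting $n$ grow gives

$$\mathrm{opt}(KX)\le\sum_Y\mu^X(Y)\,\mathrm{opt}(KY).$$

Thus $X\sqsubseteq\mu^X$, and $X\preceq\mu^X$ by the induction hypothesis. $\square$

Write $\delta_V$ for the point mass at $V$.

**Theorem 5.4.** *For programs $M,N$ of $\mathcal L_{\rm pr}$ of the same finitary type of order at most 1,*

$$M\approx_{\rm r}N\iff\widehat M\preceq\delta_{\widehat N}\ \text{ and }\ \widehat N\preceq\delta_{\widehat M},$$

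*and this condition is decidable.*

*Proof.* The equivalence follows from Lemmas 2.1, 5.1 and 5.3.

For decidability, fix $V$ and a finite set of values. We show by induction on the type that the distributions $\mu$ on that set with $V\preceq\mu$ form a computable rational polytope. At a non-function type, the conditions are linear conditions on the support and the marginals of $\mu$.

At a function type, consider each of the finitely many arguments $c$ and pure outcomes $(r,\nu)$ of $Vc$. Let $(r_{U,s},\nu_{U,s})$ enumerate the pure outcomes of $Uc$. Introduce nonnegative unknowns $w_{U,s}$ for the mixing weights multiplied by $\mu(U)$, and $z_U(X,Y)$ for $\mu(U)\pi_U(X,Y)$. The definition of $\preceq$ becomes

$$\sum_sw_{U,s}=\mu(U),\qquad\sum_Yz_U(X,Y)=\mu(U)\nu(X),\qquad\sum_Xz_U(X,Y)=\sum_sw_{U,s}\,\nu_{U,s}(Y),$$

$$r\le\sum_{U,s}w_{U,s}\,r_{U,s},\qquad X\preceq\sum_Uz_U(X,-)/\nu(X)\quad(X\in\operatorname{supp}\nu).$$

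As $\nu$ is a constant, these conditions are linear, the last by the induction hypothesis. Eliminating the unknowns gives the required polytope. $\square$

Theorems 3.7, 4.3 and 5.4 together give:

**Corollary 5.5 (Dichotomy).** *Consider $\approx$ or $\approx_{\rm r}$ in $\mathcal L$, or $\approx_{\rm r}$ in $\mathcal L_{\rm pr}$. At a finitary type, the equivalence is decidable if the type has order at most 1, and is $\Pi^0_1$-complete otherwise.*

## 6 Conclusion

We have located the point at which complete effective reasoning about smart choices stops. At order 1, interaction with a chosen function can be summarized by linear constraints. At order 2, a client can apply the function to its own earlier uses, and this suffices to encode Post's correspondence problem at the simplest type of that order. The lower bound is insensitive to the notion of observation and to the presence of probability. The invariants $C_\Lambda$ remain a sound method for showing that second-order alternatives are dead, although no effective class of certificates can cover all cases.

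One entry of the table in the Introduction is unsettled: equivalence at order 1 in the probabilistic language when values are observed as well as expected rewards. Our sampling argument determines rewards through limits, whereas tie-breaking depends on which vectors of rewards are attained exactly. We have also not treated first-order types that mention $\mathtt{Rew}$, or the complexity of the decision procedures.

The reduction uses rewards of both signs and of arbitrarily small size. It would be interesting to know where the boundary lies for integer rewards, or for costs alone. The latter case would connect these questions with the weighted relational and tropical semantics of higher-order programs [LMMP13, BP24], which also interpret programs by tropical polynomials and power series.

Finally, the undecidability comes from the limits on what a client can do: it influences rewards but cannot read them. Handlers with choice continuations [PX25] do give programs access to future rewards. They need not preserve our convex invariants, and the status of equivalence for them requires a separate study.
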